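\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bj}{\mathbf{j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{Strong diamagnetism from a bound on the boundary current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1(B)$ be the ground state energy of the Neumann Laplacian with constant magnetic field $B$ in a smooth, bounded, simply connected planar domain. We give a short proof of the theorem of Fournais and Helffer on the behavior of $\lambda_1'(B)$ for large $B$, the case of the disc included. One family of trial states shows that $\lambda_1'(B)$ is asymptotically within $2\pi|\Omega|/|\pa\Omega|^2\leq 1/2$ of the de Gennes constant $\Theta_0>1/2$. This gives monotonicity in all such domains at once. The proof uses no Agmon estimates, no special functions and no separate eigenvalue expansion for the disc.
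\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout the paper, $\Omega\subset\R^2$ is a bounded and simply connected domain whose boundary is of class $C^\infty$. We write $p_{\bA}=-i\nabla+\bA$ and $\bF(x)=\frac12(-x_2,x_1)$, so that $\curl\bF=1$. The magnetic Neumann Laplacian $\mathcal H(B)$ is the operator defined by the form
\[
Q_B(u)=\int_\Omega|p_{B\bF}u|^2\,dx,\qquad u\in W^{1,2}(\Omega).
\]
Its lowest eigenvalue is denoted by $\lambda_1(B)$, or by $\lambda_1(B,\Omega)$ when the domain varies. Let $\gamma(s)$ be a counterclockwise parametrization of $\pa\Omega$ by arc length. The inward unit normal is $\nu(s)$, the curvature $k$ is given by $\gamma''=k\nu$, and $k_{\max}(\Omega)$ is the maximum of $k$.

Strong diamagnetism is the property that $\lambda_1(B)$ increases with $B$. For large fields it was established by Fournais and Helffer \cite[Theorem 1.1]{FH2} in the following precise form, where $\Theta_0$ is the de Gennes constant, a universal constant recalled in Section~\ref{s2}.

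\begin{theorem}\label{thm:main}
At every $B>0$, the function $\lambda_1$ has a right derivative $\lambda_{1,+}'(B)$ and a left derivative $\lambda_{1,-}'(B)$. Moreover:
\begin{enumerate}
\item[(i)] We have $\liminf_{B\to\infty}\lambda_{1,+}'(B)>0$, and $\lambda_1$ is strictly increasing on some half-line $[B_0,\infty)$.
\item[(ii)] When $\Omega$ is not a disc,
\[
\lim_{B\to\infty}\lambda_{1,+}'(B)=\lim_{B\to\infty}\lambda_{1,-}'(B)=\Theta_0 .
\]
\item[(iii)] When $\Omega$ is a disc,
\[
0<\liminf_{B\to\infty}\lambda_{1,+}'(B)<\Theta_0<\limsup_{B\to\infty}\lambda_{1,+}'(B).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{FH2} (see also the book \cite{FHbook}) has two unrelated halves. If $\Omega$ is not a disc, Agmon estimates in the normal and tangential directions, together with a curvature-dependent lower bound on the operator from \cite{HM}, show that ground states are negligible near some boundary arc. The flux is gauged into that arc, and the asymptotics of $\lambda_1$ can then be differentiated. For the disc, the conclusion is taken from \cite{FH1}, where it comes from a three-term expansion of $\lambda_1$ with an oscillating third term. More recently, Helffer and L\'ena \cite{HL} described the crossings of the eigenvalue branches of the disc, and L\'ena and Sundqvist \cite{LS} proved that in the disc $\lambda_1$ increases for \emph{all} $B>0$. Both papers work with Kummer functions and concern the disc only.

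Our purpose is to give a simpler proof of the whole of Theorem~\ref{thm:main}. It rests on one estimate, valid in every $\Omega$. If $\omega$ is a smooth real function with $\int_{\pa\Omega}\omega\,ds=1$ and $\psi$ is a normalized ground state, then
\begin{equation}\label{eq:key}
|\lambda_1'(B)-\Theta_0|\leq 2\pi|\Omega|\int_\Omega\omega^2|\psi|^2\,dx+o(1)\qquad\text{as }B\to\infty .
\end{equation}
For constant $\omega$, the isoperimetric inequality turns this into
\begin{equation}\label{eq:iso}
\limsup_{B\to\infty}|\lambda_{1,\pm}'(B)-\Theta_0|\leq\frac{2\pi|\Omega|}{|\pa\Omega|^2}\leq\frac12 .
\end{equation}
Since $\Theta_0>1/2$, part (i) follows, with no distinction of cases and no use of the curvature. Part (ii) follows by concentrating $\omega$ near a point where the curvature is not maximal. The oscillation in (iii) comes from two integrations by parts in the radial equation.

Apart from basic facts on $\Theta_0$, the only spectral result that we quote for the proof is the eigenvalue asymptotics of Helffer and Morame, which is also the starting point of \cite{FH2}. Parts (i) and (iii) use only its leading term. We quote nothing about eigenfunctions.

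Several ideas are borrowed. Difference quotients with a step proportional to $B$, taken in a gauge which is small near the boundary, come from \cite{FH2}. Bounding the current of a ground state on a ring by adding one turn to its phase is the classical proof of Bloch's theorem \cite{Bohm,BF}. Placing the turn where the density is low goes back to Leggett \cite{Leg}. The identity \eqref{eq:DH} for the disc is a formula of Dauge and Helffer \cite{DH}, which is also used in \cite{HL,LS}; we include its short proof. We are not aware of an earlier occurrence of \eqref{eq:key} or \eqref{eq:iso}.

Theorem~\ref{thm:main} is proved in Section~\ref{s2}. In Section~\ref{s3} we recall its consequence for the third critical field.

\section{The analysis of the boundary current}\label{s2}

For $\xi\in\R$, let $\mu(\xi)$ be the lowest Neumann eigenvalue of $-\frac{d^2}{d\tau^2}+(\tau-\xi)^2$ on $(0,\infty)$. By even reflection, $\mu(0)=1$. The de Gennes constant is $\Theta_0=\inf\mu$. We use the standard facts that $0<\Theta_0<1$ and that the infimum is attained at $\xi_0=\sqrt{\Theta_0}$; see \cite{DH} or \cite[Chapter 3]{FHbook}. They imply the well-known bound
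\begin{equation}\label{eq:half}
\Theta_0>1/2 .
\end{equation}
Indeed, let $u>0$ be the normalized ground state for $\xi_0$. The monic quadratic polynomial $\xi\mapsto\int_0^\infty(u'^2+(\tau-\xi)^2u^2)\,d\tau$ has its minimum $\Theta_0$ at $\xi_0$. Its value at $0$ is therefore $\Theta_0+\xi_0^2=2\Theta_0$, so $2\Theta_0\geq\mu(0)=1$. In case of equality, $u$ would also be a ground state for $\xi=0$. Subtracting the two equations, $\tau^2-(\tau-\xi_0)^2$ would be constant, which is false.

The asymptotics that we need is the following; see \cite{HM} or \cite[Theorem 8.3.2]{FHbook}.

\begin{prop}[Helffer--Morame]\label{prop:HM}
There is a universal constant $C_1>0$ such that, for every smooth bounded planar domain $\Omega$,
\begin{equation}\label{eq:two}
\lambda_1(B,\Omega)=\Theta_0B-C_1k_{\max}(\Omega)\sqrt B+o(\sqrt B)\qquad\text{as }B\to\infty .
\end{equation}
In particular,
\begin{equation}\label{eq:one}
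\lambda_1(B)=\Theta_0B+o(B).
\end{equation}
\end{prop}

From now on, $\|\cdot\|$ is the norm of $L^2(\Omega)$, $t=\dist(\cdot,\pa\Omega)$, and $\psi$ is any normalized ground state of $\mathcal H(B)$. Its current is
\[
\bj=\re(\overline\psi\,p_{B\bF}\psi).
\]

\begin{lemma}\label{lem:der}
The function $\lambda_1$ is locally Lipschitz, has one-sided derivatives everywhere, and is differentiable outside a countable set. Where it is differentiable,
\begin{equation}\label{eq:FH}
\lambda_1'(B)=2\int_\Omega\bF\cdot\bj\,dx .
\end{equation}
As $B\to\infty$, the three functions $\lambda_{1,+}'$, $\lambda_{1,-}'$ and $\lambda_1'$ have the same upper limit and the same lower limit.
\end{lemma}

\begin{proof}
If $\|u\|=1$, then $B\mapsto Q_B(u)-B^2\sup_\Omega|\bF|^2$ is a concave polynomial. Taking the infimum over $u$, we see that $\lambda_1(B)-B^2\sup_\Omega|\bF|^2$ is concave. This gives the first assertion. It also shows that $\lambda_{1,\pm}'(B)$ are the one-sided limits of $\lambda_1'$ at $B$, which gives the last assertion. Finally, $\beta\mapsto Q_{B+\beta}(\psi)-\lambda_1(B+\beta)$ is nonnegative and vanishes at $\beta=0$. Its derivative there is zero, and this is \eqref{eq:FH}.
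\end{proof}

We may thus restrict $B$ to the points of differentiability of $\lambda_1$, and we do so whenever $\lambda_1'(B)$ appears.

All our trial states will be multiples of $\psi$. Their energy is given by the following version of the IMS formula.

\begin{lemma}\label{lem:ims}
For every real Lipschitz function $\phi$ on $\overline\Omega$,
\begin{equation}\label{eq:div}
\int_\Omega\nabla\phi\cdot\bj\,dx=0 .
\end{equation}
For every complex Lipschitz function $w$ on $\overline\Omega$ and every $\beta\in\R$,
\begin{equation}\label{eq:ims}
Q_{B+\beta}(w\psi)-\lambda_1(B)\|w\psi\|^2=\|\psi\,p_{\beta\bF}w\|^2+2\int_\Omega\re(\overline w\,p_{\beta\bF}w)\cdot\bj\,dx .
\end{equation}
If $w$ is real and $\beta=0$, the right side reduces to $\|\psi\nabla w\|^2$.
\end{lemma}

\begin{proof}
We have $\overline\psi\,p_{B\bF}\psi=\bj-\frac i2\nabla|\psi|^2$. Testing the eigenvalue equation against $\phi\psi$ therefore gives
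\[
\int_\Omega\Big(\phi\,|p_{B\bF}\psi|^2+\tfrac12\nabla\phi\cdot\nabla|\psi|^2+i\,\nabla\phi\cdot\bj\Big)dx=\lambda_1(B)\int_\Omega\phi\,|\psi|^2\,dx .
\]
The imaginary part is \eqref{eq:div}. Next, $p_{(B+\beta)\bF}(w\psi)=w\,p_{B\bF}\psi+\psi\,p_{\beta\bF}w$, and the squared modulus of this vector is
\[
|w|^2|p_{B\bF}\psi|^2+\tfrac12\nabla|w|^2\cdot\nabla|\psi|^2+|\psi\,p_{\beta\bF}w|^2+2\re(\overline w\,p_{\beta\bF}w)\cdot\bj .
\]
Integrate, and use the real part of the previous identity with $\phi=|w|^2$.
\end{proof}

Recall the elementary bound $Q_B(u)\geq B\|u\|^2$ for $u\in W_0^{1,2}(\Omega)$. Applied to $u=t^\ell\psi$ and combined with \eqref{eq:ims}, it gives
\[
(B-\lambda_1(B))\,\|t^\ell\psi\|^2\leq\ell^2\|t^{\ell-1}\psi\|^2,\qquad \ell=1,2 .
\]
By \eqref{eq:one} and $\Theta_0<1$, it follows that
\begin{equation}\label{eq:mom}
\|t\psi\|=\mathcal O(B^{-1/2}),\qquad\|t^2\psi\|=\mathcal O(B^{-1}).
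\end{equation}

We can now prove the main estimate.

\begin{prop}\label{prop:key}
Let $\omega\in C^\infty(\overline\Omega)$ be real, with $\int_{\pa\Omega}\omega\,ds=1$. Then, as $B\to\infty$,
\[
|\lambda_1'(B)-\Theta_0|\leq2\pi|\Omega|\,\|\omega\psi\|^2+o(1).
\]
\end{prop}

\begin{proof}
We use the coordinates $x=\gamma(s)+t\nu(s)$ in a thin collar $\{t\leq t_0\}$. Fix $\chi\in C^\infty(\overline\Omega;[0,1])$, supported in $\{t<t_0\}$ and equal to $1$ near $\pa\Omega$. Set $\alpha=|\Omega|/2\pi$ and define, in the collar,
\[
\theta=2\pi\int_0^s\omega(\gamma)\,ds',\qquad
\phi=\alpha\theta-\int_0^s\bF(\gamma)\cdot\gamma'\,ds'-t\,\bF(\gamma(s))\cdot\nu(s).
\]
After one turn around the boundary, $\theta$ has increased by $2\pi$, so $e^{i\theta}$ and $\nabla\theta$ are single-valued. The circulation of $\bF$ along $\pa\Omega$ is $|\Omega|=2\pi\alpha$, so $\phi$ is single-valued. We extend $\phi$ to a smooth real function on $\overline\Omega$. On $\pa\Omega$ we have $\nabla\theta=2\pi\omega\gamma'$ and $\nabla\phi=\alpha\nabla\theta-\bF$. Hence, in the collar,
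\begin{equation}\label{eq:gauge}
\bF+\nabla\phi=\bA+\alpha\nabla\theta,\qquad\text{with }\ |\bA|\leq Ct,\quad|\nabla\theta|^2\leq4\pi^2\omega^2+Ct .
\end{equation}

Both $1-\chi^2$ and $|\nabla\chi|$ are bounded by $Ct^2$. By \eqref{eq:mom}, we get $\|\chi\psi\|\to1$, $\|\psi\nabla\chi\|\to0$ and
\[
\int_\Omega(1-\chi^2)|\bj|\,dx\leq C\|t^2\psi\|\sqrt{\lambda_1(B)}\to0 .
\]
Thus \eqref{eq:FH}, \eqref{eq:div} and \eqref{eq:gauge} give
\begin{equation}\label{eq:split}
\lambda_1'(B)=a+\alpha b+o(1),\qquad a=2\int_\Omega\chi^2\bA\cdot\bj\,dx,\quad b=2\int_\Omega\chi^2\nabla\theta\cdot\bj\,dx .
\end{equation}

For $\beta\in\R$ and $n\in\Z$, take $w=\chi e^{i(\beta\phi-n\theta)}$. Then
\[
p_{\beta\bF}w=e^{i(\beta\phi-n\theta)}(\chi\bX-i\nabla\chi),\qquad\bX=\beta\bA+(\alpha\beta-n)\nabla\theta .
\]
The variational principle and \eqref{eq:ims} yield
\begin{equation}\label{eq:trial}
\big(\lambda_1(B+\beta)-\lambda_1(B)\big)\|\chi\psi\|^2\leq\beta a+(\alpha\beta-n)b+\|\chi\bX\psi\|^2+\|\psi\nabla\chi\|^2 .
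\end{equation}
We use this inequality twice.

First take $\beta=0$ and $n=\pm1$. With \eqref{eq:gauge} and \eqref{eq:mom}, we obtain
\begin{equation}\label{eq:b}
|b|\leq\|\chi\psi\nabla\theta\|^2+\|\psi\nabla\chi\|^2\leq4\pi^2\|\omega\psi\|^2+o(1).
\end{equation}

Next fix $\delta\in(0,1)$, and take $n=\pm\lfloor\alpha\delta B\rfloor$ and $\beta=n/\alpha$. Then $\bX=\beta\bA$, so that
\[
\|\chi\bX\psi\|^2\leq C\beta^2\|t\psi\|^2\leq C'\delta|\beta|,
\]
with $C'$ independent of $\delta$. By \eqref{eq:one}, the left side of \eqref{eq:trial} is $\Theta_0\beta+o(B)$. Dividing by $|\beta|\sim\delta B$ and using both signs, we find $|a-\Theta_0|\leq C'\delta+o(1)$. Since $a$ does not depend on $\delta$, we conclude that $a\to\Theta_0$. Inserting this and \eqref{eq:b} in \eqref{eq:split} finishes the proof.
\end{proof}

The next lemma is the only place where the second term of \eqref{eq:two} is used. It is a weak form of the known concentration near the points of maximal curvature \cite{HM}, and we obtain it by comparison with a second domain.

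\begin{lemma}\label{lem:notdisc}
If $\Omega$ is not a disc, there is an $\omega$ as in Proposition~\ref{prop:key} such that $\|\omega\psi\|\to0$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The curvature is not constant and its maximum is positive, so there is $x_0\in\pa\Omega$ with $0<k(x_0)<k_{\max}(\Omega)$. Put $R=1/k(x_0)$. Use polar coordinates $(r,\sigma)$ about the center of the osculating circle at $x_0$, with $\sigma=0$ at $x_0$. Near $x_0$, the domain is given by $r<R+h(\sigma)$, where $h$ is smooth and $h(0)=h'(0)=h''(0)=0$. Let $\rho\in C_0^\infty(-1,1)$ be real and equal to $1$ near $0$, and set
\[
\Omega'=\{r<R+\rho(\sigma/\epsilon)h(\sigma)\}.
\]
The $C^2$ norm of $\rho(\cdot/\epsilon)h$ is $\mathcal O(\epsilon)$, so $k_{\max}(\Omega')\to k(x_0)$ as $\epsilon\to0$. Fix $\epsilon$ so small that $k_{\max}(\Omega')<k_{\max}(\Omega)$.

There is an open disc $D$ centered at $x_0$ with $\Omega'\cap D=\Omega\cap D$. Choose a real $\omega\in C_0^\infty(D)$ with $\int_{\pa\Omega}\omega\,ds=1$. Extended by zero from $\Omega\cap D$, the function $\omega\psi$ is a trial state in $\Omega'$ with unchanged norm and energy. So \eqref{eq:ims} gives
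\[
\big(\lambda_1(B,\Omega')-\lambda_1(B,\Omega)\big)\|\omega\psi\|^2\leq\|\psi\nabla\omega\|^2\leq\sup|\nabla\omega|^2 .
\]
By \eqref{eq:two}, the first factor tends to $+\infty$.
\end{proof}

In the disc, the fact that the angular momentum is an integer keeps $\lambda_1'(B)$ away from $\lambda_1(B)/B$ for most values of $B$.

\begin{lemma}\label{lem:disc}
Let $\Omega=\{|x|<1\}$ and $g(B)=B/2-\sqrt{\lambda_1(B)}$. If $\lambda_1(B)<B$, then
\[
\Big|\lambda_1'(B)-\frac{\lambda_1(B)}B\Big|\geq\frac12\Big(1-\frac{\lambda_1(B)}B\Big)\dist(g(B),\Z).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_1(B)$. By rotation invariance, we can choose $\psi=(2\pi)^{-1/2}f(r)e^{-im\sigma}$ in polar coordinates. Here $m\in\Z$, the function $f$ is real and smooth on $[0,1]$, $mf(0)=0$, and $\int_0^1f^2r\,dr=1$. With $V(r)=Br^2/2-m$, the eigenvalue equation and \eqref{eq:FH} read
\[
r(rf')'=(V^2-\lambda r^2)f,\qquad f'(1)=0,\qquad\lambda_1'(B)=\int_0^1Vf^2r\,dr .
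\]
Since $V'=Br$, the equation implies
\[
\big[(rf')^2+(\lambda r^2-V^2)f^2\big]'=2(\lambda-BV)f^2r .
\]
Integrating over $(0,1)$ and writing $v=V(1)=B/2-m$, we get
\begin{equation}\label{eq:DH}
\lambda_1'(B)-\frac\lambda B=\frac{(v+\sqrt\lambda)f(1)^2}{2B}\,(v-\sqrt\lambda).
\end{equation}
On the other hand,
\[
0\leq\int_0^1\Big(f'+\frac Vrf\Big)^2r\,dr=\lambda+\int_0^1V(f^2)'\,dr=\lambda+vf(1)^2-B .
\]
Hence $(v+\sqrt\lambda)f(1)^2\geq B-\lambda>0$. As $v-\sqrt\lambda=g(B)-m$, the lemma follows from \eqref{eq:DH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:der}, the one-sided derivatives exist, and it is enough to study the upper and lower limits of $\lambda_1'$.

(i) Proposition~\ref{prop:key} with $\omega=1/|\pa\Omega|$ and the inequality $4\pi|\Omega|\leq|\pa\Omega|^2$ give \eqref{eq:iso}. By \eqref{eq:half},
\[
\liminf_{B\to\infty}\lambda_1'(B)\geq\Theta_0-\tfrac12>0 .
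\]
Being locally Lipschitz, $\lambda_1$ is therefore strictly increasing for large $B$.

(ii) Apply Proposition~\ref{prop:key} with the function $\omega$ of Lemma~\ref{lem:notdisc}.

(iii) The first inequality is contained in (i). Translations of $\Omega$ amount to changes of gauge, and $\lambda_1(B,R\Omega)=R^{-2}\lambda_1(R^2B,\Omega)$. So we may assume that $\Omega=\{|x|<1\}$. Put $e(B)=\lambda_1'(B)-\Theta_0$, and let $M_T$ denote the mean over $[B_1,T]$, where $B_1$ is large and fixed. By \eqref{eq:one}, $M_T(e)\to0$ as $T\to\infty$.

By \eqref{eq:iso}, $\lambda_1'$ is bounded for large $B$, so $g'=\frac12-\lambda_1'/(2\sqrt{\lambda_1})\to\frac12$. Moreover,
\[
\int_{B_1}^T\dist(g,\Z)\,g'\,dB=\int_{g(B_1)}^{g(T)}\dist(y,\Z)\,dy=\frac T8+o(T).
\]
Hence $M_T(\dist(g,\Z))\to\frac14$. Lemma~\ref{lem:disc} and \eqref{eq:one} now give
\[
\liminf_{T\to\infty}M_T(|e|)\geq\frac{1-\Theta_0}8 .
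\]
Since $M_T(e)\to0$, the positive and negative parts $\frac12(|e|\pm e)$ both have mean at least $(1-\Theta_0)/16-o(1)$. Therefore
\[
\limsup_{B\to\infty}e(B)\geq\frac{1-\Theta_0}{16}>0,\qquad
\liminf_{B\to\infty}e(B)\leq-\frac{1-\Theta_0}{16}<0 . \qedhere
\]
\end{proof}

\section{Application to the third critical field}\label{s3}

We end with the application given in \cite{FH2}, which needs only part (i) of Theorem~\ref{thm:main}. For $\kappa,H>0$, the Ginzburg--Landau energy of a pair $(u,\bA)\in W^{1,2}(\Omega;\mathbb C)\times W^{1,2}(\Omega;\R^2)$ is
\[
\mathcal E_{\kappa,H}[u,\bA]=\int_\Omega\Big(|p_{\kappa H\bA}u|^2-\kappa^2|u|^2+\frac{\kappa^2}2|u|^4+\kappa^2H^2|\curl\bA-1|^2\Big)dx .
\]
Identifying gauge equivalent pairs, one defines two global and two local critical fields:
\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0:(0,\bF)\text{ minimizes }\mathcal E_{\kappa,H}\},\\
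\overline H_{C_3}(\kappa)&=\inf\{H>0:(0,\bF)\text{ alone minimizes }\mathcal E_{\kappa,H'}\text{ for all }H'>H\},\\
\underline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H)\geq\kappa^2\},\\
\overline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H')\geq\kappa^2\text{ for all }H'>H\}.
\end{align*}
The nonlinear analysis of \cite{FH1} shows that $\underline H_{C_3}(\kappa)=\underline H^{\rm loc}_{C_3}(\kappa)$ and $\overline H_{C_3}(\kappa)=\overline H^{\rm loc}_{C_3}(\kappa)$ for all sufficiently large $\kappa$.

\begin{cor}[Fournais--Helffer]
For large $\kappa$, exactly one $H>0$ satisfies $\lambda_1(\kappa H)=\kappa^2$, and the four critical fields are equal to it.
\end{cor}

\begin{proof}
Let $B_0$ be as in Theorem~\ref{thm:main}(i), and suppose that $\kappa^2>\max_{[0,B_0]}\lambda_1$. On $[B_0,\infty)$, the function $\lambda_1$ is continuous, strictly increasing and unbounded. So $H\mapsto\lambda_1(\kappa H)-\kappa^2$ has a single positive zero, is negative before it and is positive after it. Both local fields equal this zero, and for large $\kappa$ so do the global ones.
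\end{proof}

\end{document}
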